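\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Velocity bounds for kicked rotors]{Sub-ballistic velocity bounds for kicked rotors\\ of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum particle in $\R^d$ that is kicked at regular times by spatially periodic potentials. Classically, such kicks can increase the momentum linearly in time. We show that this never happens in quantum mechanics. For every dimension, every kicking period and every sequence of kicks bounded in $C^2$, the kinetic energy averaged over the quasi-momentum is $O(t^2/\log\log t)$. This includes the regimes in which the rotor is expected to be delocalized. We apply the bound to the quantum resonances $\tau=4\pi p/q$ of the one-dimensional rotor with an analytic kick of any strength. Uniformly in $p$, the dependence of the Floquet determinant on the Bloch phase is exponentially small in $q$, and the velocity is at most $\exp(-q^\sigma)$ for any $\sigma<1/4$ and large $q$.
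\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The kicked rotor is a basic model for comparing classical and quantum transport in a chaotic system. It was introduced in \cite{CCIF} as a quantization of the standard map, was related to Anderson localization in \cite{FGP}, and is realized by cold atoms in a pulsed optical lattice \cite{Moore}. Its variants have become models in their own right. Rotors with several degrees of freedom \cite{DF}, and rotors with quasi-periodically modulated kicks \cite{CGS}, behave like disordered solids of higher dimension. The latter were used to observe the three-dimensional Anderson transition \cite{Chabe}. Atoms that fall while being kicked form long-lived groups which accelerate relative to free fall \cite{FGR}.

In these models one time step has the form
\begin{equation}
U=e^{-i\tau|X+\beta|^2/2}\,e^{-iV},
\end{equation}
where $X$ is the angular momentum, $\tau$ the kicking period, $\beta$ the quasi-momentum and $V$ a periodic potential, for example $V=\kappa\cos\theta$. Each kick transfers a bounded momentum, so the kinetic energy after $t$ kicks is $O(t^2)$. We ask when this ballistic rate is attained. Two mechanisms are known that can produce it.

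The first is classical. For suitable kick strengths the standard map has stable islands, the \emph{accelerator modes}, on which the momentum grows linearly \cite{Chi}. It has been expected since \cite{HOA} that tunnelling empties them. The available rigorous arguments against ballistic motion rest on localization. Bourgain \cite{Bou} proved localization for weak kicks in one dimension, and Shi and Wen \cite{SW} recently proved it at all couplings for the nearest-neighbour tangent model of \cite{FGP}. Pure point spectrum implies zero velocity \cite{CFV}, and bounds in higher dimension follow from suitable decay estimates for the Green function \cite{SS}. Such methods cannot reach a metallic phase. We know of no earlier improvement on $O(t^2)$ for a strong cosine kick, in any dimension.

The second mechanism is the \emph{quantum resonance} of Izrailev and Shepelyansky \cite{IS}. For $\tau=4\pi p/q$ and special values of $\beta$, the operator $U$ is periodic in momentum and has band spectrum. The bands are expected to be exponentially narrow for large $q$, see \cite{IS,Gu,TA}. Guarneri \cite{Gu} showed that no band is flat at a primitive resonance, and for prime $q$ he estimated the leading term of the bandwidths as $\kappa\to0$. This does not control the limit $q\to\infty$ at fixed $\kappa$. Exponential velocity bounds are known for two-state quantum walks in periodic fields \cite{AS,ACSW}, where the phases are linear rather than quadratic.

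Our main result, Theorem \ref{thm:main}, rules out the first mechanism completely: no square integrable wave packet is accelerated ballistically by any bounded sequence of kicks. No smallness, arithmetic condition or stationarity in time is assumed. Theorem \ref{thm:res} then shows that resonances fade faster than any power of $q$, at every kick strength and uniformly in $p$. It gives the expected exponential law for the Floquet determinant. For the individual bands it gives only a stretched exponential, and the exponential law for them remains open.

The central tool is a sum rule which limits how often momentum can be transferred almost without loss. Its proof isolates an extreme Fourier coefficient of a determinant, as in Herman's subharmonicity argument \cite{He} and the nonlinear Plancherel identity \cite{TT}. The principle that ballistic motion forces perfect transmission goes back to Kotani \cite{Ko}. At a resonance, we use that conjugation by a diagonal matrix of roots of unity removes all harmonics whose order is not a multiple of $q$. This observation underlies Chambers' formula \cite{Cham} and the velocity bounds of \cite{AS}. We combine it with a complex Bloch phase, in the manner of \cite{Av}.

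Section \ref{sec:setup} describes the model. Section \ref{sec:results} states the results and reduces Theorem \ref{thm:res} to a bound on a determinant. The sum rule is proved in Section \ref{sec:sum}, Theorem \ref{thm:main} in Section \ref{sec:proof}, and the determinant bound in Section \ref{sec:det}. Three auxiliary lemmas are collected in the appendix.

\section{General setup}\label{sec:setup}

Let $\T=\R/2\pi\Z$. All integrals over tori are normalized. We identify $\ell^2(\Z^d)$ with $L^2(\T^d)$ by $\delta_n\mapsto e^{in\cdot\theta}$, so that $X_j=-i\partial_j$ is multiplication by $n_j$. Fix $\tau>0$, $g\in\R^d$ and real functions $V_1,V_2,\ldots\in C^2(\T^d)$ such that, for some $a\geq1$,
\begin{equation}\label{eq:a}
\|\partial_jV_s\|_\infty\leq a,\qquad \|\partial_j^2V_s\|_\infty\leq a^2\qquad\text{for all }j,s.
\end{equation}
With $\mathsf P=-i\nabla$, the evolution on $L^2(\R^d)$ is
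\begin{equation}
F(t)=F_t\cdots F_1,\qquad F_s=e^{-i\tau\mathsf P^2/2}\,e^{ig\cdot x}\,e^{-iV_s(x)}.
\end{equation}
The standard rotor has $g=0$ and $V_s=V$. The modulated rotor of \cite{CGS} has $V_s=\kappa_s\cos\theta$ with quasi-periodic $\kappa_s$, and $g\neq0$ describes falling atoms.

Write the momentum after $s$ steps as $n+\beta+sg$, with $n\in\Z^d$ and $\beta\in[0,1)^d$. Then $\beta$ is conserved, and $F(t)$ acts on $\ell^2(\Z^d)$ by
\begin{equation}
U_\beta(t)=U_{\beta,t}\cdots U_{\beta,1},\qquad U_{\beta,s}=e^{-i\tau|X+\beta+sg|^2/2}K_s,\qquad K_s=e^{-iV_s}.
\end{equation}
We use this formula for all $\beta\in\R^d$, and put
\begin{equation}
Y_{\beta,j}(t)=U_\beta(t)^*X_jU_\beta(t)-X_j,\qquad M_{\beta,j}(t)=\|Y_{\beta,j}(t)\delta_0\|^2=\|X_jU_\beta(t)\delta_0\|^2 .
\end{equation}
The following facts are immediate.
\begin{itemize}
\item $Y_{\beta,j}(t)$ is a sum of $t$ unitary conjugates of the operators $-\partial_jV_s$. Hence $\|Y_{\beta,j}(t)\|\leq at$.
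\item Translation by $n\in\Z^d$ conjugates $U_\beta(t)$ to $U_{\beta+n}(t)$. Hence $\|Y_{\beta,j}(t)\delta_n\|^2=M_{\beta+n,j}(t)$.
\item Adding $2\pi/\tau$ to a component of $\beta$ multiplies $U_\beta(t)$ by a scalar. Hence $M_{\beta,j}(t)$ is periodic in $\beta$. We write $M(t)$ for the mean of $\sum_jM_{\beta,j}(t)$ over $\beta\in[0,2\pi/\tau]^d$.
\end{itemize}

For the resonances we take $d=1$, $g=0$, $V_s=V$ real analytic, $\tau=4\pi p/q$ with coprime $p,q\geq1$, and $\beta=r/2p$ with $r\in\Z$. Up to a scalar, one step is
\begin{equation}\label{eq:res}
U=e^{-2\pi i(pX^2+rX)/q}K,\qquad K=e^{-iV}.
\end{equation}
The Bloch matrix of a $q$-periodic operator $A$ is
\begin{equation}
\mathbf A(\theta)_{mn}=\sum_{k\equiv m\ (\mathrm{mod}\ q)}\langle\delta_k,A\delta_n\rangle\,e^{i(k-n)\theta},\qquad m,n\in\Z/q\Z .
\end{equation}
For real $\theta$ the map $A\mapsto\mathbf A(\theta)$ is a $*$-homomorphism, and $\|A\|=\sup_\theta\|\mathbf A(\theta)\|$. The matrix $\bU(\theta)$ is holomorphic in a strip that depends only on $V$. Conjugation by $\operatorname{diag}(e^{2\pi im/q})$ turns $\bU(\theta)$ into $\bU(\theta+2\pi/q)$. Therefore the \emph{Floquet determinant}
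\begin{equation}
\chi(z,\theta)=\det(1-z\bU(\theta))
\end{equation}
has period $2\pi/q$ in $\theta$.

On the real line the eigenvalues $e^{iE_j(\theta)}$ and eigenprojections of $\bU(\theta)$ can be chosen analytic \cite[Ch.~II]{Ka}. The Bloch matrix of $[X,U^t]$ is $-i\partial_\theta\bU(\theta)^t$. Differentiating the spectral decomposition gives the formula
\begin{equation}\label{eq:v}
v:=\lim_{t\to\infty}\frac1t\|U^{-t}XU^t-X\|=\max_{j,\ \theta\in[0,2\pi]}|E_j'(\theta)|
\end{equation}
for the \emph{velocity}. Each of the $q$ bands has length at most $2\pi v/q$, and $\limsup_t t^{-1}\|XU^t\psi\|\leq v\|\psi\|$ for every $\psi$ in the domain of $X$.

\section{Main Results}\label{sec:results}

\subsection{Velocity bounds averaged over the quasi-momentum}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $d,\tau,g$ and all kicks satisfying \eqref{eq:a},
\begin{equation}\label{eq:main}
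M(t)\leq Cd\,a^3\,\frac{t^2}{\log\log t},\qquad t\geq3 .
\end{equation}
Consequently, every $\psi\in H^1(\R^d)$ satisfies
\begin{equation}\label{eq:zero}
\lim_{t\to\infty}\frac1t\,\|(\mathsf P-tg)F(t)\psi\|=0 .
\end{equation}
\end{thm}

To deduce \eqref{eq:zero}, note that $F(t)^*(\mathsf P_j-tg_j)F(t)-\mathsf P_j$ is the direct integral of the $Y_{\beta,j}(t)$. Its norm is at most $at$, so it suffices to show that it is $o(t)$ on a total set of vectors. On $f(\beta)\delta_n$ with bounded $f$, the squared norm is at most $\|f\|_\infty^2\int_{n+[0,1)^d}M_{\beta,j}(t)\,d\beta$. This is bounded by a constant times $M(t)$.

\begin{rem}
The average over $\beta$ cannot be dropped, because of the resonances. It also matters that $V_s$ is a real periodic function: the kick $e^{i\theta}$, which has nonzero winding number, is a shift and has velocity one. We do not claim that the rate in \eqref{eq:main} is optimal.
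\end{rem}

The proof of \eqref{eq:main} has two steps.
\begin{itemize}
\item[]\emph{Step 1: (A sum rule)} If the observables $X_j(s)$ and $X_j(s+T)$ almost commute, then the transport between these times is small. This is Lemma \ref{lem:block}.
\item[]\emph{Step 2: (Choice of a scale)} For some $T\ll t$ they almost commute, on average over $s$. This is Lemma \ref{lem:scale}.
\end{itemize}

\subsection{Velocity bounds at a resonance}

\begin{thm}\label{thm:res}
Let $V$ be real analytic on $\T$. There is $\gamma>0$, and for every $\sigma\in(0,1/4)$ there is $q_0$, such that the following holds for all $q\geq q_0$, all $p$ coprime to $q$ and all $r\in\Z$.
\begin{itemize}
\item[(a)] $|\chi(z,\theta)-\chi(z,\theta')|\leq e^{-\gamma q}$ for $|z|\leq1$ and $\theta,\theta'\in\R$.
\item[(b)] $v\leq\exp(-q^\sigma)$. In particular, the spectrum of $U$ has length at most $2\pi\exp(-q^\sigma)$.
\end{itemize}
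\end{thm}

\begin{rem}
The conjectured bound is $v\leq e^{-cq}$, and we do not prove it. The loss between (a) and (b) occurs because we cannot exclude large clusters of nearly equal eigenvalues.
\end{rem}

Theorem \ref{thm:main} enters through the following estimate, which is proved in Section \ref{sec:det}.

\begin{lem}\label{lem:det}
There is $\eps>0$, depending only on $V$, such that for all large $q$, uniformly in $p$ and $r$,
\begin{equation}
|\chi(z,\theta\pm i\eps)|\leq e^{\eps q/2},\qquad |z|\leq1,\quad\theta\in\R .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By periodicity, $\chi(z,\theta)=\sum_kc_k(z)e^{ikq\theta}$. Shifting the contour and using Lemma \ref{lem:det} gives $|c_k(z)|\leq e^{\eps q/2-|k|\eps q}$. So $|\chi(z,\theta)-c_0(z)|\leq4e^{-\eps q/4}$ for $|\operatorname{Im}\theta|\leq\eps/4$ and large $q$. This proves (a) with $\gamma=\eps/5$, even for $\theta,\theta'$ in that strip.

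Fix $\sigma'\in(\sigma,1/4)$ and let $N=q^{\sigma'}$. Suppose that $|\operatorname{Im}\theta'|\leq\eps/4$ and that $\bU(\theta')$ has an eigenvalue $1/z$ with $|z|<1$. Then $\chi(z,\theta')=0$, so $|\chi(z,\theta)|\leq e^{-\gamma q}$ for all real $\theta$. Lemma \ref{lem:lower} now gives
\[
1+4\log\frac1{1-|z|}\geq\gamma N .
\]
Let $R(s)$ be the maximum over $\theta\in\R$ of the logarithm of the spectral radius of $\bU(\theta+is)$. We have shown that $R(\pm\eps/4)\leq2e^{-(\gamma N-1)/4}$ for large $q$.

The logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{Ve}. Hence $R$ is convex, and $R(0)=0$. Each branch $E_j$ continues analytically near the real line, so $R(s)\geq-sE_j'(\theta)+O(s^2)$ as $s\to0$. Convexity yields
\[
|E_j'(\theta)|\leq\frac4\eps\max_\pm R(\pm\eps/4)\leq\frac8\eps\,e^{-(\gamma N-1)/4}.
\]
With \eqref{eq:v}, this proves (b).
\end{proof}

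\section{A sum rule for transport across a hyperplane}\label{sec:sum}

\subsection{Reduction to matrices}

It suffices to treat the first coordinate, and we write $X=X_1$. Let $D_1,D_2,\ldots$ be arbitrary diagonal unitaries. For $y\in\T$ put
\begin{equation}\label{eq:Uy}
U_y(t)=(e^{iyX}D_tK_t)\cdots(e^{iyX}D_1K_1),\qquad Y_y(t)=U_y(t)^*XU_y(t)-X .
\end{equation}
With $\Lambda=\{1,\ldots,L\}^d$, we shall prove that
\begin{equation}\label{eq:goal}
\limsup_{L\to\infty}L^{-d}\sum_{n\in\Lambda}\int_\T\|Y_y(t)\delta_n\|^2\,dy\leq\frac{Ca^3t^2}{\log\log t}.
\end{equation}
This implies \eqref{eq:main}. Indeed, if $D_s$ is the free factor of $U_{\beta,s}$, then $\|Y_y(t)\delta_n\|^2=M_{\beta+n-ye_1/\tau,\,1}(t)$. The mean of this over $\beta$ does not depend on $n$ or $y$, and Fatou's lemma applies because the integrands are bounded by $a^2t^2$.

We now restrict to $\ell^2(\Lambda)$, with periodic boundary conditions in the last $d-1$ directions. After a Fourier transform in those directions, let $V_s^\Lambda$ be the direct sum of the $L\times L$ Toeplitz matrices with symbols $V_s(\cdot,\theta')$, where $\theta'\in(2\pi\Z/L)^{d-1}\subset\T^{d-1}$. Replace $K_s$ in \eqref{eq:Uy} by $\exp(-iV_s^\Lambda)$. By Lemma \ref{lem:local} this does not change the left side of \eqref{eq:goal}.

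Until the end of Section \ref{sec:proof} we work with these matrices and drop the superscript. The time $t$ is fixed, and $o(1)$ refers to $L\to\infty$. For a family of matrices $A=(A_y)$ we set
\[
\|A\|_k=\Big(L^{-d}\int_\T\Tr|A_y|^k\,dy\Big)^{1/k},\qquad k=1,2,
\]
and $\|A\|=\sup_y\|A_y\|$. Let $X(s)=U_y(s)^*XU_y(s)$. By \eqref{eq:a} and Duhamel's formula, $\|[X,K_s]\|\leq a$ and $\|[X,[X,K_s]]\|\leq2a^2$. If $W$ is a product of $\ell$ consecutive steps, Leibniz' rule gives $\|[X,W]\|\leq a\ell$ and $\|[X,[X,W]]\|\leq2a^2\ell^2$. Hence
\begin{equation}\label{eq:comm}
\|W^*XW-X\|\leq a\ell,\qquad\|[X,W^*XW]\|\leq3a^2\ell^2 .
\end{equation}

\subsection{The sum rule}

For $b\in\R$ let $\Pi_b=\one(X\leq b)$. Determinants of compressions $\Pi_bA\Pi_b$ are taken on the range of $\Pi_b$. We call $b$ \emph{interior} if $\sqrt L\leq b\leq L-\sqrt L$.

\begin{lem}\label{lem:sum}
Let $W_y$ be the product of $T$ consecutive steps among the first $t$. For large $L$ and all interior $b$,
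\begin{equation}
-\int_\T\log|\det\Pi_bW_y\Pi_b|^2\,dy\leq a^2TL^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Number the steps $1,\ldots,T$, and let $\Gamma=\{n\in\Lambda:n_1\leq b\}$. By the Cauchy--Binet formula,
\[
\det\Pi_bW_y\Pi_b=\sum_{\Gamma_1,\ldots,\Gamma_{T-1}}\ \prod_{s=1}^T\exp\Big(iy\sum_{n\in\Gamma_s}n_1\Big)\det(D_sK_s)_{\Gamma_s,\Gamma_{s-1}} .
\]
Here $\Gamma_0=\Gamma_T=\Gamma$, and the other $\Gamma_s$ run over the subsets of $\Lambda$ with $|\Gamma|$ elements. Among these subsets, $\Gamma$ is the only minimizer of $\sum n_1$. The lowest Fourier coefficient in $y$ therefore comes from a single term, whose modulus is $\prod_s|\det\Pi_bK_s\Pi_b|$. Jensen's formula gives
\[
\int_\T\log|\det\Pi_bW_y\Pi_b|\,dy\geq\sum_{s=1}^T\log|\det\Pi_bK_s\Pi_b| ,
\]
and Lemma \ref{lem:szego} bounds the right side.
\end{proof}

\subsection{Almost commuting observables}

If a state is carried across the hyperplane almost with certainty, it makes the determinant in Lemma \ref{lem:sum} very small. The next lemma counts such states.

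\begin{lem}\label{lem:block}
Let $A=X(s)$ and $B=X(s+T)$, where $s+T\leq t$. Let $\tilde A,\tilde B$ be families of Hermitian matrices that commute for each $y$ and satisfy
\begin{equation}\label{eq:side}
\|\tilde A-A\|\leq3aT,\qquad\|\tilde B-\tilde A\|\leq aT .
\end{equation}
Then, for fixed $\lambda,w>0$,
\begin{equation}\label{eq:block}
\|\tilde B-\tilde A\|_1\leq2w+\frac{2a^2T}\lambda+\frac{5e^\lambda}{4\lambda w}\Big(\|A-\tilde A\|_2^2+\|B-\tilde B\|_2^2\Big)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Fix $y$ and $b$, and define
\begin{align*}
P&=\one(A\leq b),& G&=PQP+1-P,& E&=\one(\tilde A\leq b-w)\,\one(\tilde B\geq b+w),\\
Q&=\one(B\leq b),& G'&=QPQ+1-Q,& E'&=\one(\tilde B\leq b-w)\,\one(\tilde A\geq b+w).
\end{align*}
Then $E$ and $E'$ are orthogonal projections, and $0\leq G,G'\leq1$. If $W_y$ is the evolution from $s$ to $s+T$, then
\[
\det G=\det G'=|\det\Pi_bW_y\Pi_b|^2 .
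\]
Since $-\log G\geq0$ and $-\log x\geq\lambda-e^\lambda x$, we have
\[
-\log\det G\geq-\Tr(E\log G)\geq\lambda\Tr E-e^\lambda\Tr EG .
\]
Adding the same inequality for $G'$ and $E'$ gives
\begin{equation}\label{eq:legendre}
\lambda\Tr(E+E')\leq-2\log|\det\Pi_bW_y\Pi_b|^2+e^\lambda(\Tr EG+\Tr E'G').
\end{equation}
We integrate this over interior $b$ and over $y$, and divide by $L^d$.

On the left, joint diagonalization of $\tilde A$ and $\tilde B$ gives
\[
\int_\R\Tr(E+E')\,db=\Tr\big(|\tilde B-\tilde A|-2w\big)_+\geq\Tr|\tilde B-\tilde A|-2wL^d .
\]
By \eqref{eq:side}, $\Tr(E+E')$ is at most the number of eigenvalues of $\tilde A$ in $[b-aT,b+aT]$. By Weyl's inequality, this is at most the number of eigenvalues of $X$ in $[b-4aT,b+4aT]$. So the non-interior $b$ contribute only $O(L^{d-1/2})$ to the integral.

On the right, the first term contributes at most $2a^2T$, by Lemma \ref{lem:sum}. For the second,
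\[
\Tr EG=\|QPE\|_\HS^2+\|(1-P)E\|_\HS^2\leq2\|QE\|_\HS^2+3\|(1-P)E\|_\HS^2 .
\]
Let $(\alpha_i,e_i)$ and $(\tilde\alpha_k,\tilde e_k)$ be orthonormal eigensystems of $A$ and $\tilde A$. Using $E\leq\one(\tilde A\leq b-w)$ and $(x-w)_+\leq x^2/4w$, we find
\[
\int_\R\|(1-P)E\|_\HS^2\,db\leq\sum_{i,k}|\langle e_i,\tilde e_k\rangle|^2(\alpha_i-\tilde\alpha_k-w)_+\leq\frac{\|A-\tilde A\|_\HS^2}{4w}.
\]
In the same way, $\int\|QE\|_\HS^2\,db\leq\|B-\tilde B\|_\HS^2/4w$. The primed term is estimated with $A$ and $B$ exchanged. Inserting these bounds in \eqref{eq:legendre} proves \eqref{eq:block}.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

For $3\leq t<64$ the trivial bound $a^2t^2$ suffices. For $t\geq64$, let $h\geq2$ be the largest integer with $h^{2h+2}\leq t$, and put $m=h^2$. Let $t'$ be the largest multiple of $m^h$ not exceeding $t$. Then
\begin{equation}\label{eq:h}
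t-t'\leq t/h^2,\qquad\log h\geq c\log\log t
\end{equation}
with an absolute constant $c>0$.

\subsection{Choice of a time scale}

For $0\leq k\leq h$, divide $(0,t']$ into consecutive blocks of length $m^k$. For a block $I=(s,s+|I|]$ put
\[
A_I=X(s),\qquad B_I=X(s+|I|),\qquad v_I=(B_I-A_I)/|I| .
\]
By \eqref{eq:comm}, $\|v_I\|\leq a$.

\begin{lem}\label{lem:scale}
There is $T\in\{m,m^2,\ldots,m^h\}$ with the following property. For every block $I$ of length $T$ there are commuting Hermitian families $\tilde A_I,\tilde B_I$ satisfying \eqref{eq:side}, and
\begin{equation}\label{eq:scale}
\mean_I\|A_I-\tilde A_I\|_2^2\leq\frac{25a^2T^2}h,\qquad\mean_I\|B_I-\tilde B_I\|_2^2\leq\frac{25a^2T^2}h .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal A_k\in[0,a^2]$ be the mean of $\|v_I\|_2^2$ over the blocks of length $m^k$. For $k\geq1$, each $v_I$ is the average of the $v_{J_i}$ over its $m$ sub-blocks $J_1,\ldots,J_m$. Hence
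\[
\mathcal A_{k-1}-\mathcal A_k=\mean_I\,e_I^2,\qquad e_I^2:=\frac1m\sum_{i=1}^m\|v_{J_i}-v_I\|_2^2 .
\]
Choose $k\in\{1,\ldots,h\}$ for which this is at most $a^2/h$. Put $T=m^k$ and $\ell=T/m$.

Fix $I$, and choose a sub-block $J=J_j=(s,s+\ell]$ with $\|v_J-v_I\|_2\leq e_I$. Write $v_J=U_y(s)^*uU_y(s)$. By \eqref{eq:comm},
\[
\|u\|\leq a,\qquad\|[X,u]\|\leq3a^2\ell .
\]
Divide $\R$ into intervals of length $\varrho=aT/\sqrt h$, with a uniformly distributed offset. Let $\tilde X$ round $X$ down to the left endpoint of its interval. Let $\tilde u$ be obtained from $u$ by deleting the entries that connect different intervals. Then $\tilde X$ and $\tilde u$ commute, $\|X-\tilde X\|\leq\varrho$ and $\|\tilde u\|\leq a$. The entry $(n,n')$ is deleted with probability at most $|n_1-n_1'|/\varrho$. By the Cauchy--Schwarz inequality, some offset gives
\[
\|u-\tilde u\|_2^2\leq\frac{\|u\|_2\,\|[X,u]\|_2}\varrho\leq\frac{3a^3\ell}\varrho\leq\frac{3a^2}h .
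\]
With this offset define
\begin{align*}
\tilde A_I&=U_y(s)^*\big(\tilde X-(j-1)\ell\,\tilde u\big)U_y(s),\\
\tilde B_I&=U_y(s)^*\big(\tilde X+(m-j+1)\ell\,\tilde u\big)U_y(s).
\end{align*}
These matrices commute and satisfy \eqref{eq:side}. On the other hand,
\[
A_I=X(s)-\ell\sum_{i<j}v_{J_i},\qquad B_I=X(s)+\ell\sum_{i\geq j}v_{J_i},
\]
and $\ell\sum_i\|v_{J_i}-v_J\|_2\leq2Te_I$. Thus both $\|A_I-\tilde A_I\|_2$ and $\|B_I-\tilde B_I\|_2$ are at most
\[
\varrho+2Te_I+T\|u-\tilde u\|_2\leq2Te_I+\frac{3aT}{\sqrt h}.
\]
Taking the quadratic mean over $I$ gives \eqref{eq:scale}.
\end{proof}

\subsection{Conclusion of the proof}

Apply Lemma \ref{lem:block} to each block of length $T$, with
\[
\lambda=\tfrac12\log h,\qquad w=aTh^{-1/4}.
\]
The scale $T$ may depend on $L$, but it takes finitely many values, so the $o(1)$ terms are uniform. By \eqref{eq:scale} and $\|\cdot\|_1\leq\|\cdot\|_2$,
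\[
\mean_I\frac{\|B_I-A_I\|_1}T\leq\frac{10a}{\sqrt h}+\frac{2a}{h^{1/4}}+\frac{4a^2}{\log h}+\frac{125a}{h^{1/4}\log h}+o(1)\leq\frac{Ca^2}{\log h}+o(1).
\]
Summing over the blocks and using \eqref{eq:h}, we obtain
\[
\|X(t)-X\|_1\leq\frac{Ca^2t}{\log\log t}+o(1).
\]
Finally, $\|X(t)-X\|_2^2\leq at\,\|X(t)-X\|_1$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\section{An upper bound for the Floquet determinant}\label{sec:det}

This section proves Lemma \ref{lem:det}. We first bound a determinant in infinite volume, uniformly in the period, and then compare it with $\chi$.

\subsection{The skew-shift family}

For small real $\eps$, let $K_\eps$ be multiplication by $e^{-iV(\theta+i\eps)}$. For $\omega\in[0,1]$ and $(x,y)\in\T^2$, define on $\ell^2(\Z)$
\begin{equation}\label{eq:W}
W_\eps(x,y)=e^{i(x+yX-2\pi\omega X^2)}K_\eps .
\end{equation}
If $S$ is the shift $\delta_n\mapsto\delta_{n+1}$, this family satisfies
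\[
S^*A(x,y)S=A(x+y-2\pi\omega,\ y-4\pi\omega).
\]
The bounded measurable families with this property form a von Neumann algebra, with the faithful normal tracial state
\[
\cT(A)=\int_{\T^2}\langle\delta_0,A(x,y)\delta_0\rangle\,dx\,dy .
\]
The Fuglede--Kadison determinant $\Delta$ is given by $\log\Delta(A)=\inf_{\delta>0}\frac12\cT\log(A^*A+\delta)$. We use the following results of Brown \cite{Br}, see also \cite{HS}. Every $A$ in the algebra has a compactly supported probability measure $\mu_A$ on $\mathbb C$ such that:
\begin{itemize}
\item $\log\Delta(1-zA)=\int\log|1-z\lambda|\,d\mu_A(\lambda)$ for all $z$;
\item $\mu_{A^t}$ is the image of $\mu_A$ under $\lambda\mapsto\lambda^t$;
\item $\int\log^+|\lambda|\,d\mu_A(\lambda)\leq\cT\log^+|A|$.
\end{itemize}

A translation in $x$ preserves $\cT$ and multiplies $W_\eps$ by a phase. So $\Delta(1-zW_\eps)$ is constant on $|z|=1$. Averaging over this circle gives, for every $t\geq1$,
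\begin{equation}\label{eq:brown}
\log\Delta(1-W_\eps)=\int\log^+|\lambda|\,d\mu_{W_\eps}(\lambda)\leq\frac1t\,\cT\log^+|W_\eps^t| .
\end{equation}
Let $Y=W_0^{-t}XW_0^t-X$. Since $\partial_\eps K_\eps|_{\eps=0}=-[X,K]$, we have $W_\eps^t=W_0^t(1-\eps Y+O(\eps^2))$ in norm. The error depends only on $t$ and $V$. Therefore $\log|W_\eps^t|=-\eps Y+O(\eps^2)$, and
\[
\cT\log^+|W_\eps^t|\leq|\eps|\,(\cT Y^2)^{1/2}+C_t\eps^2 .
\]
Now $\cT Y^2=M(t)$ for $\tau=4\pi\omega$ and $g=0$; the case $\omega=0$ is the same as $\omega=1$. By Theorem \ref{thm:main} we can fix $t$ such that $M(t)\leq t^2/64$ for all $\omega$. We then fix a small $\eps>0$ with $C_t\eps\leq t/8$. By \eqref{eq:brown},
\begin{equation}\label{eq:FK}
\log\Delta(1-W_{\pm\eps})\leq\eps/4\qquad\text{for all }\omega\in[0,1].
\end{equation}

\subsection{Comparison with the Bloch matrix}

The two signs are treated alike, and we take $+\eps$. Put
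\[
f_\delta(\omega,x,y)=\tfrac12\big\langle\delta_0,\log\big(|1-W_\eps(x,y)|^2+\delta\big)\delta_0\big\rangle,\qquad\Phi_\delta(\omega)=\int_{\T^2}f_\delta\,dx\,dy .
\]
The function $f_\delta$ is continuous on $[0,1]\times\T^2$, because $W_\eps$ and its adjoint are bounded and strongly continuous in the parameters. The open sets $\{\Phi_\delta<\eps/3\}$ increase as $\delta\downarrow0$, and they cover $[0,1]$ by \eqref{eq:FK}. By compactness we can fix $\delta>0$ with $\Phi_\delta<\eps/3$ on $[0,1]$.

Let $\omega=p/q\bmod1$, and let $U_\eps$ be \eqref{eq:res} with $K_\eps$ in place of $K$. Its Bloch matrix is $\bU(\theta+i\eps)$, and
\begin{equation}\label{eq:orbit}
S^{-n}U_\eps S^n=W_\eps(x_n,y_n),\qquad x_n=-\frac{2\pi(pn^2+rn)}q,\qquad y_n=-\frac{2\pi(2pn+r)}q .
\end{equation}
The standard bound for quadratic Gauss sums gives
\begin{equation}\label{eq:gauss}
\Big|\frac1q\sum_{n=1}^qe^{i(kx_n+ly_n)}\Big|\leq\sqrt{\frac{2\gcd(k,q)}q},\qquad k\neq0,\quad l\in\Z .
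\end{equation}
For $k=0$ the sum vanishes unless $q$ divides $2l$. Hence the points $(x_n,y_n)$ become equidistributed in $\T^2$ as $q\to\infty$, uniformly in $p$ and $r$.

Let $z=e^{i\xi}$ and $H=\frac12\log(|1-zU_\eps|^2+\delta)$. Then
\[
\log|\chi(z,\theta+i\eps)|\leq\Tr\mathbf H(\theta).
\]
Approximate the logarithm by a polynomial, and $K_\eps$ by a convolution of finite range. This approximates $H$ in norm by a $q$-periodic band operator whose bandwidth does not depend on $p,q,r,z$. Once $q$ exceeds the bandwidth, the trace of its Bloch matrix is the sum of $q$ consecutive diagonal entries. By \eqref{eq:orbit}, equidistribution and the uniform continuity of $f_\delta$,
\[
\frac1q\Tr\mathbf H(\theta)=\frac1q\sum_{n=1}^qf_\delta(\omega,x_n+\xi,y_n)+o(1)=\Phi_\delta(\omega)+o(1)
\]
as $q\to\infty$, uniformly in $p,r,z,\theta$. For large $q$ this is less than $\eps/2$. The maximum principle extends the bound to $|z|\leq1$, which proves Lemma \ref{lem:det}. \qed

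\appendix
\section{Auxiliary Lemmas}

\begin{lem}\label{lem:local}
Let $Y_y^\Lambda(t)$ be the finite-volume version of $Y_y(t)$. For fixed $t$,
\[
\lim_{L\to\infty}L^{-d}\sum_{n\in\Lambda}\Big|\|Y_y(t)\delta_n\|^2-\|Y_y^\Lambda(t)\delta_n\|^2\Big|=0,
\]
uniformly in $y$ and in the $D_s$.
\end{lem}

\begin{proof}
In infinite volume,
\[
Y_y(t)=-\sum_{s=1}^t\int_0^1U_y(s-1)^*\,e^{iuV_s}(\partial_1V_s)e^{-iuV_s}\,U_y(s-1)\,du .
\]
The same formula holds in finite volume, with $V_s^\Lambda$ and $(\partial_1V_s)^\Lambda$. Approximate $V_1,\ldots,V_t$ in $C^1$ by trigonometric polynomials, and their exponentials by Taylor polynomials. This changes both operators by an arbitrarily small amount in norm, uniformly in $L$, $y$ and the $D_s$. The two approximants have a fixed finite range. They agree on $\delta_n$ unless $n$ is within a bounded distance of the boundary.
\end{proof}

\begin{lem}\label{lem:szego}
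For fixed $s$, large $L$ and all interior $b$,
\[
-\log|\det\Pi_b\exp(-iV_s^\Lambda)\Pi_b|^2\leq a^2L^{d-1}.
\]
\end{lem}

\begin{proof}
The determinant is a product over the $L^{d-1}$ values of $\theta'$, so we show that each factor contributes at most $a^2$. Suppose this fails along a sequence $L\to\infty$, with interior $b_L$ and $\theta_L'\to\theta'$. Translate $\lfloor b_L\rfloor$ to the origin and let $\Pi=\one(X\leq0)$. Denote the translated Toeplitz matrices, extended by zero to $\ell^2(\Z)$, by $V_L$. They converge strongly to the operator of multiplication by $V=V_s(\cdot,\theta')$. Since $V_s\in C^2$, also $[\Pi,V_L]\to[\Pi,V]$ in Hilbert--Schmidt norm. By Duhamel's formula,
\[
H_L:=(1-\Pi)e^{-iV_L}\Pi\ \longrightarrow\ H:=(1-\Pi)e^{-iV}\Pi
\]
in that norm. By unitarity, the squared modulus of the determinant is $\det(1-H_L^*H_L)$, and this converges to $\det(1-H^*H)$.

Widom's formula \cite{Wi} states that the Toeplitz operators with symbols $e^{\pm\phi}$, $\phi\in C^2(\T)$, satisfy
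\[
\det T(e^{\phi})T(e^{-\phi})=\exp\sum_{k\geq1}k\,\hat\phi_k\hat\phi_{-k}.
\]
For $\phi=iV$ it gives
\[
-\log\det(1-H^*H)=\sum_{k\geq1}k|\hat V_k|^2\leq\tfrac12\|V'\|_\infty^2\leq\frac{a^2}2 ,
\]
a contradiction.
\end{proof}

The last lemma expresses the equidistribution of the quasi-energies. Estimating traces of powers by quadratic exponential sums is a method used for a related determinant in \cite{SW}. Gauss sums enter the perturbative analysis of \cite{Gu} in a similar way.

\begin{lem}\label{lem:lower}
Let $\sigma'\in(0,1/4)$ and $N=q^{\sigma'}$. For large $q$, uniformly in $p$ and $r$,
\[
\frac1q\int_\T\log|\chi(z,\theta)|\,d\theta\geq-\frac1N\Big(1+4\log\frac1{1-|z|}\Big),\qquad|z|<1 .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the normalized eigenvalue counting measure of $\bU(\theta)$, averaged over $\theta$. The left side equals $\mathcal L(z)=\int\log|1-zu|\,d\nu(u)$. By \eqref{eq:orbit}, the moments of $\nu$ are
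\[
\nu_k=\int u^k\,d\nu(u)=\frac1q\sum_{n=1}^qe^{ikx_n}\phi_k(y_n),\qquad\phi_k(y)=\langle\delta_0,W_0(0,y)^k\delta_0\rangle .
\]
We have $|\phi_k|\leq1$ and $|\phi_k'|\leq\sum_{s=1}^k\|XW_0^s\delta_0\|\leq ak^2$. Split the Fourier series of $\phi_k$ at frequency $\lceil ak^2\rceil$ and apply the Cauchy--Schwarz inequality to each part. This bounds the sum of the absolute values of the coefficients by $4\sqrt a\,k$. With \eqref{eq:gauss},
\[
|\nu_k|\leq6k\sqrt{a\gcd(k,q)/q},\qquad k\geq1 .
\]
Put $\rho_0=1-1/N$. For $m\geq1$ we have $\sum_{j\geq1}\rho_0^{mj}\leq N/m$ and $\sum_{j\geq1}j\rho_0^{mj}\leq N^2/m^2$. Group the $k$ according to $m=\gcd(k,q)$. The number $\mathrm d(q)$ of divisors of $q$ is $q^{o(1)}$, so for large $q$
\begin{equation}\label{eq:moments}
\sum_{k\geq1}\rho_0^k|\nu_k|\leq6\sqrt{a/q}\,N^2\mathrm d(q)\leq1,\qquad
\sum_{k\geq1}\rho_0^k\frac{|\nu_k|}k\leq6\sqrt{a/q}\,N\mathrm d(q)\leq\frac1N .
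\end{equation}
Since $\mathcal L(z)=-\operatorname{Re}\sum_kz^k\nu_k/k$, the second bound proves the lemma for $|z|\leq\rho_0$.

Now fix $|\zeta|=1$, assume $N\geq2$, and let
\[
\mathcal P(\rho)=\int\frac{1-\rho^2}{|1-\rho\zeta u|^2}\,d\nu(u)=1+2\operatorname{Re}\sum_{k\geq1}(\rho\zeta)^k\nu_k .
\]
By \eqref{eq:moments}, $\mathcal P(\rho_0)\leq3$. The function $(1-\rho)^2/|1-\rho\zeta u|^2$ is non-increasing in $\rho$. Hence $\mathcal P(\rho)\leq4/(N(1-\rho))$ for $\rho_0\leq\rho<1$, and on this interval
\[
\frac{d}{d\rho}\mathcal L(\rho\zeta)=-\frac{\mathcal P(\rho)-1}{2\rho}\geq-\frac4{N(1-\rho)} .
\]
Integrating from $\rho_0$ completes the proof.
\end{proof}

\end{document}
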